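\documentclass[11pt,reqno]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,bm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{obs}[thm]{Observation}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}
\newtheorem{example}{Example}
\numberwithin{equation}{section}

\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\dPois}{\mathrm{Pois}}
\newcommand{\dBin}{\mathrm{Bin}}
\newcommand{\dBer}{\mathrm{Ber}}
\newcommand{\dtv}{d_{\mathrm{TV}}}

\title[A Short Proof for Monochromatic Stars]{A Short Proof of the Limit Theorem for Monochromatic Stars}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Color the vertices of a graph $G_n$ independently and uniformly with $c_n\to\infty$ colors, and count the monochromatic $r$-stars. Bhattacharya and Mukherjee determined all the limit laws of this count: they are sums of polynomials of independent Poisson variables. We give a short, self-contained proof of their theorem, including the convergence of all moments and the converse. Up to a negligible error, the count is a function of a single family of indicators, and one telescoping sum replaces these indicators by independent ones. The theorem then reduces to the Poisson limit of the binomial distribution.
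\end{abstract}

\maketitle

\section{Introduction}

Let $G_n$ be a finite simple graph with vertex set $V(G_n)$ and edge set $E(G_n)$. A {\it uniformly random $c_n$-coloring} of $G_n$ is a family of independent random variables $(X_v)_{v\in V(G_n)}$ with
\begin{equation}\label{eq:uniform}
\P(X_v=a)=\frac{1}{c_n},\qquad a\in\{1,2,\ldots,c_n\}.
\end{equation}
A set of vertices, or a subgraph, is {\it monochromatic} if all its vertices receive the same color. Given a fixed graph $H$, write $N(H,G_n)$ for the number of subgraphs of $G_n$ isomorphic to $H$, and $T(H,G_n)$ for the number of these that are monochromatic. The birthday problem asks for $\P(T(K_2,K_n)>0)$, and other choices of $H$ and $G_n$ describe more elaborate coincidences in a network.

For edges, the mean determines the limit: if $c_n\to\infty$ and $|E(G_n)|/c_n\to\lambda$, then $T(K_2,G_n)$ converges in distribution to $\dPois(\lambda)$. Barbour, Holst, and Janson \cite[Theorem 5.G]{BHJ} obtained this by Stein's method, and Bhattacharya, Diaconis, and Mukherjee \cite[Theorem 1.1]{BDM} by computing moments. For connected $H$, Bhattacharya, Mukherjee, and Mukherjee \cite{BMM} showed that the limit is Poisson when the mean and the variance converge to the same constant. Xie and Bhattacharya \cite{XB} extended this to hypergraphs and to joint distributions, again by comparing truncated moments.

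For the $r$-star $K_{1,r}$, Bhattacharya and Mukherjee \cite{BM} found every limit law that can occur. Their proof separates the vertices of high and low degree. One comparison of mixed moments shows that the two contributions are asymptotically independent, and a second does the same for the individual vertices of high degree. The limit of the low-degree part is taken from \cite[Theorem 2.1]{BMM}. The proof also draws on \cite{BDM} for subgraph counts and moment bounds, and on \cite[Lemma 3.1]{BMM} for the converse. We know of no other proof in the literature.

This paper proves the same theorem with no comparison of moments and with none of these outside results. We use only textbook facts: the inequalities of H\"older and Paley--Zygmund, Scheff\'e's lemma, uniform integrability, and the Poisson limit of the binomial distribution.

\subsection{The Limit Theorem for Monochromatic $r$-Stars}

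Fix $r\ge1$. For a set $S$ of $r+1$ vertices of $G_n$, let $w(S)$ be the number of $r$-stars of $G_n$ with vertex set $S$. Such a star is determined by its center, so $w(S)\le r+1$. For $1\le k\le r+1$, put
$$N_k(G_n):=\big|\{S\subseteq V(G_n): |S|=r+1,\ w(S)=k\}\big|.$$
Equivalently, $N_k(G_n)$ is the total number of induced copies in $G_n$ of the graphs $F$ on $r+1$ vertices with $N(K_{1,r},F)=k$, which is how it appears in \cite{BM}. Label the vertices $1,2,\ldots$ so that their degrees satisfy $d_1\ge d_2\ge\cdots$, and set $d_v=0$ for $v>|V(G_n)|$.

\begin{thm}[Bhattacharya and Mukherjee \cite{BM}]\label{th:star}
Let the graphs $G_n$ be colored as in \eqref{eq:uniform}, where $c_n\to\infty$. Suppose that the finite limits
\begin{equation}\label{eq:hyp}
\lambda_k=\lim_{n\to\infty}\frac{N_k(G_n)}{c_n^r}\quad(1\le k\le r+1),
\qquad
\theta_v=\lim_{n\to\infty}\frac{d_v}{c_n}\quad(v\ge1)
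\end{equation}
exist. Then $\frac{1}{r!}\sum_{v\ge1}\theta_v^r\le\lambda_1$, and
\begin{equation}\label{eq:limit}
T(K_{1,r},G_n)\rightarrow W:=\sum_{v=1}^\infty\binom{T_v}{r}+\sum_{k=1}^{r+1}kZ_k
\end{equation}
in distribution and in all moments. Here the variables $T_v$ and $Z_k$ are all independent, with
$$T_v\sim\dPois(\theta_v),\qquad Z_1\sim\dPois\Big(\lambda_1-\frac1{r!}\sum_{v=1}^\infty\theta_v^r\Big),\qquad Z_k\sim\dPois(\lambda_k)\quad(k\ge2).$$
Conversely, if $c_n\to\infty$ and $T(K_{1,r},G_n)$ has a limit in distribution, then this limit has the law of $W$ for some non-negative constants $\theta_1\ge\theta_2\ge\cdots$ and $\lambda_1,\ldots,\lambda_{r+1}$.
\end{thm}

The idea of the proof is as follows. Call the $M$ vertices of largest degree {\it hubs}. Two kinds of vertex sets account for the two sums in \eqref{eq:limit}:
\begin{itemize}
\item[--] the edges joining a hub to a non-hub, which give the variables $T_v$;
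\item[--] the vertex sets of the stars that avoid the hubs, which give the variables $Z_k$.
\end{itemize}
We put both kinds into one family. Knowing the color of one vertex of a set says nothing about whether the set is monochromatic. So overlaps at a hub can be ignored, and the remaining overlaps occur at vertices of small degree. This makes the whole family nearly independent in total variation, which gives both parts of the limit, and their independence, in one step.

\begin{remark}
Several ingredients come from earlier work. Splitting the vertices by degree and deducing the converse by compactness are from \cite{BM}. Grouping copies by their vertex sets and comparing with independent Bernoulli variables appear in \cite{BMM,XB}, where the comparison is in moments. The fact that the color of one vertex is uninformative is familiar from the case of edges; compare \cite[Theorem 5.G]{BHJ}. Lemma \ref{lm:swap} below is, up to the form of the error term, an instance of the Chen--Stein bound of Arratia, Goldstein, and Gordon \cite{AGG}; see Boutsikas \cite{Bou} for related bounds by coupling. We prove it directly by Lindeberg's replacement method \cite{Lin}. Our contribution is to apply such a bound once to the combined family, and to handle the error term and the moments by the short estimates in Lemmas \ref{lm:bad} and \ref{lm:moments}.
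\end{remark}

Section \ref{sec:proof} contains the proof. Section \ref{sec:examples} illustrates it with examples, and Section \ref{sec:conclusion} closes with two questions.

\section{Proof of Theorem \ref{th:star}}\label{sec:proof}

There are three steps:
\begin{enumerate}
\item[(1)] Writing the count, up to a negligible error, as a function of one family of indicators (Section \ref{sec:decompose}).
\item[(2)] Replacing these indicators by independent ones (Section \ref{sec:swap}).
\item[(3)] Bounding all moments in terms of the mean (Section \ref{sec:moments}).
\end{enumerate}
They are combined in Section \ref{sec:complete}. The first two give the limit law, and the third gives both the convergence of moments and the converse.

We drop the index $n$ and write $G$, $c$, $N_k$, $T=T(K_{1,r},G)$, $N=N(K_{1,r},G)$, and $\mu=\E T$. The notation $a\lesssim_{\square}b$ means $a\le Cb$ with $C$ depending only on the subscripts. For a non-empty vertex set $A$, let $I_A$ be the indicator that $A$ is monochromatic, and let $p_A:=\E I_A=c^{1-|A|}$. Let $\cS(G)$ be the family of vertex sets of the $r$-stars of $G$. Then
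\begin{equation}\label{eq:T}
T=\sum_{S\in\cS(G)}w(S)I_S,\qquad \mu=\frac{N}{c^r}=\sum_{k=1}^{r+1}\frac{kN_k}{c^r}.
\end{equation}
In particular, $\mu$ is bounded under \eqref{eq:hyp}.

\subsection{Decomposing the Count}\label{sec:decompose}

Fix an integer $M\ge0$. Adding isolated vertices if necessary, assume $|V(G)|>M$. The {\it hubs} are the vertices $1,\ldots,M$, and $G^-$ is the graph obtained by deleting them. Define the following families of vertex sets:
\begin{itemize}
\item[--] for $1\le v\le M$, the family $\cE_v$ of edges $\{v,u\}$ of $G$ with $u>M$;
\item[--] for $1\le k\le r+1$, the family $\cS_k$ of sets $S\in\cS(G^-)$ with $w(S)=k$.
\end{itemize}
Let $\cA$ be the union of these $M+r+1$ disjoint families. Each member of $\cA$ contains at most one hub. For $\bm x\in\{0,1\}^{\cA}$, put
\begin{equation}\label{eq:Phi}
\Phi(\bm x):=\sum_{v=1}^M\binom{\sum_{A\in\cE_v}x_A}{r}+\sum_{k=1}^{r+1}k\sum_{A\in\cS_k}x_A .
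\end{equation}
Call an $r$-star of $G$ {\it good} if it lies in $G^-$ or consists of $r$ edges from a single $\cE_v$, and {\it bad} otherwise. With $\bm I:=(I_A)_{A\in\cA}$, the number of monochromatic good stars is $\Phi(\bm I)$. Hence, if $R$ is the number of bad stars of $G$,
\begin{equation}\label{eq:error}
\P(T\ne\Phi(\bm I))\le R/c^r .
\end{equation}

\begin{lem}\label{lm:bad}
Assume \eqref{eq:hyp} and fix $M$. As $n\to\infty$, we have $R=o(c^r)$ and
\begin{equation}\label{eq:sizes}
\frac{|\cE_v|}{c}\to\theta_v,\qquad
\frac{|\cS_k|}{c^r}\to\lambda_k\quad(k\ge2),\qquad
\frac{|\cS_1|}{c^r}\to\lambda_1-\frac1{r!}\sum_{v=1}^M\theta_v^r .
\end{equation}
\end{lem}

\begin{proof}
If $r=1$, a bad star is an edge between two hubs, so $R\le M^2=o(c)$. If $r\ge2$, a star is bad exactly when one of its leaves is a hub, and $N=\sum_v\binom{d_v}{r}$. By $\binom dr^{1/r}\le d$ and H\"older's inequality, the number of stars having a given hub $u$ as a leaf is
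$$\sum_{v:\{u,v\}\in E(G)}\frac{r}{d_v}\binom{d_v}{r}
\le r\sum_{v:\{u,v\}\in E(G)}\binom{d_v}{r}^{1-\frac1r}
\le r\,d_u^{\frac1r}N^{1-\frac1r}=O\big(c^{\,r-1+\frac1r}\big).$$
Summing over the $M$ hubs gives $R=o(c^r)$.

The first limit in \eqref{eq:sizes} holds because $d_v-M\le|\cE_v|\le d_v$. If $w(S)\ge2$ and $S$ contains a hub $u$, then some star on $S$ is not centered at $u$, and this star is bad. So $0\le N_k-|\cS_k|\le R$ for $k\ge2$, which gives the second limit. The third follows from the first two on dividing the identity
$$\sum_{k=1}^{r+1}kN_k=N=\sum_{v=1}^M\binom{|\cE_v|}{r}+\sum_{k=1}^{r+1}k|\cS_k|+R$$
by $c^r$.
\end{proof}

\subsection{Replacing the Indicators by Independent Ones}\label{sec:swap}

The estimates of this section hold for all $G$, $c$, and $M$. Let $\bm J=(J_A)_{A\in\cA}$ have independent coordinates $J_A\sim\dBer(p_A)$, independent of the coloring. For $A,B\in\cA$, write $A\sim B$ if $A\ne B$ and $A\cap B$ contains a vertex {\it that is not a hub}. Define
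$$b:=\sum_{\{A,B\}:\,A\sim B}p_{A\cup B},$$
where the sum is over unordered pairs. As usual, $\dtv(Y,Y'):=\sup_D|\P(Y\in D)-\P(Y'\in D)|$.

\begin{lem}\label{lm:swap}
$\dtv(\bm I,\bm J)\le4b$.
\end{lem}

\begin{proof}
List $\cA$ as $A_1,\ldots,A_L$, and abbreviate $I_i=I_{A_i}$ and $J_i=J_{A_i}$. Let $f:\{0,1\}^L\to\{0,1\}$. Changing one coordinate at a time gives $f(\bm I)-f(\bm J)=\sum_{i=1}^L(I_i-J_i)g_i$, where
$$g_i:=f(I_1,\ldots,I_{i-1},1,J_{i+1},\ldots,J_L)-f(I_1,\ldots,I_{i-1},0,J_{i+1},\ldots,J_L).$$
Define $g_i'$ by the same formula, but with $0$ in place of $I_j$ for every $j<i$ with $A_j\sim A_i$. Then
$$|g_i-g_i'|\le2\sum_{j<i:\,A_j\sim A_i}I_j .$$
Condition on $J_{i+1},\ldots,J_L$, on the colors of the hubs, and on the colors of all vertices outside $A_i$. This determines $g_i'$. It reveals the color of at most one vertex of $A_i$, so $I_i$ and $J_i$ both have conditional mean $p_{A_i}$. Therefore $\E[(I_i-J_i)g_i']=0$, and
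$$\big|\E[(I_i-J_i)g_i]\big|\le2\sum_{j<i:\,A_j\sim A_i}\E[(I_i+J_i)I_j]\le4\sum_{j<i:\,A_j\sim A_i}p_{A_i\cup A_j}.$$
The last step uses $p_Ap_B\le p_{A\cup B}=\E[I_AI_B]$, which holds whenever $A$ and $B$ intersect. Summing over $i$ gives $|\E f(\bm I)-\E f(\bm J)|\le 4b$.
\end{proof}

The following count is used to bound $b$, and again to bound the moments.

\begin{obs}\label{obs:count}
Let $F$ be a graph with maximum degree at most $\Delta$, let $U\subseteq V(F)$, and let $0\le j\le r$. Then at most $2^{|U|}(r\Delta)^j$ sets $S\in\cS(F)$ satisfy $|S\setminus U|=j$.
\end{obs}

\begin{proof}
Choose the non-empty set $S\cap U$ first. Since $S$ induces a connected graph, its other $j$ vertices can be added one at a time, each adjacent to one of the at most $r$ vertices already chosen.
\end{proof}

\begin{lem}\label{lm:b}
$\displaystyle b\le\frac{(r+1)M}{c}\Big(\frac{Md_1}{c}+\mu\Big)+2^{r+1}\mu\sum_{j=1}^r\Big(\frac{r\,d_{M+1}}{c}\Big)^j$.
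\end{lem}

\begin{proof}
First consider the pairs $A\sim B$ in which some member, say $B$, contains a hub. Then $B$ consists of a hub and a non-hub vertex of $A$, so each $A$ allows at most $(r+1)M$ choices of $B$. Also $B\not\subseteq A$, since $A$ is either a different edge or has no hub. Hence $p_{A\cup B}=p_A/c$. As $\sum_{A\in\cA}p_A\le Md_1/c+\mu$, these pairs contribute at most the first term.

In the other pairs, $A,B\in\cS(G^-)$ and $p_{A\cup B}=c^{-r-j}$, where $j=|B\setminus A|\in\{1,\ldots,r\}$. There are at most $N=\mu c^r$ choices of $A$. Given $A$ and $j$, Observation \ref{obs:count} with $F=G^-$ and $U=A$ leaves at most $2^{r+1}(r\,d_{M+1})^j$ choices of $B$. This gives the second term.
\end{proof}

\subsection{Bounding the Moments}\label{sec:moments}

If $d_1\ge r$, then $(d_1/r)^r\le\binom{d_1}{r}\le N=\mu c^r$, and otherwise $d_1/c\le r$. So, for all $G$ and $c$,
\begin{equation}\label{eq:degree}
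d_1/c\le r(1+\mu)^{1/r}.
\end{equation}

\begin{lem}\label{lm:moments}
For all $G$ and $c$ and every integer $m\ge1$, we have $\E T^m\lesssim_{r,m}(1+\mu)^m$.
\end{lem}

\begin{proof}
Condition on the colors $X_U$ of a vertex set $U$. A set $S\in\cS(G)$ is then monochromatic with probability $c^{-r}$ if it misses $U$, and with probability at most $c^{-j}$ if $|S\setminus U|=j\le r$. By \eqref{eq:T}, Observation \ref{obs:count}, and \eqref{eq:degree},
$$\E[T\mid X_U]\le\mu+(r+1)2^{|U|}\sum_{j=0}^r\Big(\frac{r\,d_1}{c}\Big)^j\lesssim_{r,|U|}1+\mu .$$
By \eqref{eq:T}, $T^m$ is a sum of non-negative terms, each determined by the colors of a fixed set of at most $m(r+1)$ vertices. Multiply each term by $T$ and condition on those colors. This gives $\E T^{m+1}\lesssim_{r,m}(1+\mu)\,\E T^m$, and the lemma follows by induction.
\end{proof}

\subsection{Completing the Proof of Theorem \ref{th:star}}\label{sec:complete}

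Assume \eqref{eq:hyp}. The last limit in \eqref{eq:sizes} is non-negative for every $M$, so $\frac1{r!}\sum_{v\ge1}\theta_v^r\le\lambda_1$. Thus $\theta_{M+1}$ and $\tau_M:=\frac1{r!}\sum_{v>M}\theta_v^r$ tend to $0$ as $M\to\infty$. Since $\E\binom{T_v}{r}=\theta_v^r/r!$, the variable $W$ is finite almost surely.

Fix $M$. The $M+r+1$ inner sums in $\Phi(\bm J)$ are independent, with laws $\dBin(|\cE_v|,c^{-1})$ and $\dBin(|\cS_k|,c^{-r})$. By \eqref{eq:sizes} and the Poisson limit of the binomial distribution, $\Phi(\bm J)$ converges in distribution to
$$W_M:=\sum_{v=1}^M\binom{T_v}{r}+\sum_{k=1}^{r+1}kZ_k+Y_M,$$
where $Y_M\sim\dPois(\tau_M)$ is independent of all the $T_v$ and $Z_k$. These variables are integer valued, so the convergence holds in total variation by Scheff\'e's lemma. Moreover,
$$\P(W_M\ne W)\le\E Y_M+\sum_{v>M}\E\binom{T_v}{r}=2\tau_M.$$
Now apply the triangle inequality along $T$, $\Phi(\bm I)$, $\Phi(\bm J)$, $W_M$, $W$. By \eqref{eq:error} and Lemmas \ref{lm:bad}, \ref{lm:swap}, and \ref{lm:b},
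$$\limsup_{n\to\infty}\dtv(T,W)\le2^{r+3}\Big(\sum_{k=1}^{r+1}k\lambda_k\Big)\sum_{j=1}^r(r\theta_{M+1})^j+2\tau_M .$$
Letting $M\to\infty$ proves \eqref{eq:limit} in distribution. Since $\mu$ is bounded, Lemma \ref{lm:moments} bounds each moment of $T$ uniformly in $n$. Every power of $T$ is therefore uniformly integrable, and all moments converge.

For the converse, suppose that $T$ converges in distribution. By the Paley--Zygmund inequality and Lemma \ref{lm:moments}, there is a constant $\delta_r>0$ such that
$$\P(T\ge\mu/2)\ge\frac{\mu^2}{4\,\E T^2}\ge\delta_r\qquad\text{whenever }\mu\ge1 .$$
As the laws of $T$ are tight, $\mu$ must be bounded. By \eqref{eq:T} and \eqref{eq:degree}, so are all the ratios $N_k/c^r$ and $d_v/c$. A diagonal argument gives a subsequence along which \eqref{eq:hyp} holds. Along it $T$ converges in distribution to a variable $W$ as in \eqref{eq:limit}, which identifies the limit. \qed

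\section{Examples}\label{sec:examples}

The first two examples show the estimates of Section \ref{sec:proof} at work. The third concerns the hypothesis of the converse.

\begin{example}(No Hubs)
With $M=0$ there are no bad stars, and Lemmas \ref{lm:swap} and \ref{lm:b} give, for every graph and every $c$,
$$\dtv\Big(T,\ \sum_{k=1}^{r+1}kB_k\Big)\le2^{r+3}\mu\sum_{j=1}^r\Big(\frac{r\,d_1}{c}\Big)^j,$$
where the $B_k\sim\dBin(N_k,c^{-r})$ are independent. For instance, let $r\ge2$ and $G_n=K_n$, with $c_n$ of order $n^{1+1/r}$. Then $T$ is within $O(n^{-1/r})$ of $(r+1)B_{r+1}$ in total variation.
\end{example}

\begin{example}(Hubs with a Common Neighborhood)
Let $r=2$ and $c_n=n^2$. Form $G_n$ from $n$ disjoint copies of $K_n$ by adding two vertices, each adjacent to every other vertex. Then $\theta_1=\theta_2=1$ and $\theta_3=0$. Also $N/c_n^2\to\frac32$, and the graph has $(\frac16+o(1))n^4$ triangles, so $(\lambda_1,\lambda_2,\lambda_3)=(1,0,\frac16)$. The limit is
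$$\binom{T_1}{2}+\binom{T_2}{2}+3Z_3,\qquad T_1,T_2\sim\dPois(1),\quad Z_3\sim\dPois(\tfrac16).$$
The three terms are independent, although they all arise from the same $n^2$ vertices of low degree.

With $M=2$, the number of bad stars has order $n^3=c_n^{3/2}$, matching the H\"older bound in Lemma \ref{lm:bad}. The example also shows why the relation $A\sim B$ must disregard hubs. Otherwise the pairs of edges meeting at a hub would add $2\binom{n^2}{2}c_n^{-2}\to1$ to $b$.
\end{example}

\begin{example}(A Bounded Number of Colors)
The assumption $c_n\to\infty$ is needed in the converse too. If $G_n=K_{1,r}$ and $c_n=2$ for all $n$, then $T\sim\dBer(2^{-r})$. A variable of the form \eqref{eq:limit}, however, is either almost surely zero or unbounded.
\end{example}

\section{Conclusion and Open Problems}\label{sec:conclusion}

The limit theorem for monochromatic stars follows from one approximation in total variation: the edges at the hubs and the vertex sets of the stars away from the hubs are monochromatic almost independently.

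All the estimates behind this approximation are explicit, but we have not optimized them. What is the best rate, uniformly over graphs with $\mu$ bounded, at which $T$ can be approximated by a law of the form \eqref{eq:limit}?

Section \ref{sec:swap} uses only that the star is connected. Its shape enters through the form of $\Phi$, Lemma \ref{lm:bad}, and the degree bound \eqref{eq:degree}. The analogue of that bound fails for triangles, since $c^2$ triangles can share one edge while the expected number of monochromatic triangles equals $1$. For which other graphs $H$ can $T(H,G_n)$ be approximated by a simple function of nearly independent indicators?

\end{document}
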